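\documentclass[12pt, a4paper]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\norm}{N}

\theoremstyle{definition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Normal CM-fields of degree 64 and 96:\\ a proof without enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Hofmann and Sircana proved by a large computer search that, under the generalized Riemann hypothesis (GRH), no normal CM-field of degree 64 or 96 has relative class number one.
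  We give a proof that can be checked with a pocket calculator.
  A single inequality, derived from Weil's explicit formula, excludes all CM-fields of degree at least 84, normal or not.
  In degree 64 it leaves so little room for ramification that genus theory and elementary facts about $2$-groups finish the proof.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{CM-field} is a number field $L$ that has no real place and is quadratic over a totally real subfield $K$.
The quotient $h_L^- = h_L/h_K$ of the two class numbers is an integer, the \textit{relative class number}.
By work of Stark~\cite{Stark} and Odlyzko~\cite{Odlyzko75}, the normal CM-fields of class number one form a finite set, and the \textit{class number one problem} is to list them.

Explicit bounds for their degree were given by Hoffstein~\cite{Hoffstein}, Bessassi~\cite{Bessassi} and Lee--Kwon~\cite{LeeKwon}.
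Under GRH, Lee--Kwon obtained the bound 96 for normal CM-fields with $h_L^- = 1$, and 104 for arbitrary CM-fields with $h_L = 1$.
Individual degrees and Galois groups were treated in a long series of papers, among them Yamamura~\cite{Yamamura} on abelian fields, Louboutin--Okazaki~\cite{LO} on certain fields of $2$-power degree and Park--Yang--Kwon~\cite{PYK} on degree 32.
The last two degrees were settled by Hofmann--Sircana~\cite{HS}, who also give a fuller history.

\begin{introtheorem}[Hofmann--Sircana]\label{thm:A}
  Assume GRH. Then every normal CM-field $L$ of degree 64 or 96 satisfies $h_L^- > 1$.
\end{introtheorem}

Their proof starts from the root discriminant bounds $61.90$ and $50.71$ of Lee--Kwon.
The candidate fields below these bounds are constructed by computational class field theory and then ruled out with a divisibility theorem of Okazaki~\cite{Okazaki}.
In degree 64 the search runs over 256 groups and took about 160 CPU days.

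We give a short proof of Theorem~\ref{thm:A} that uses none of these ingredients, nor any classification of CM-fields of smaller degree.
In degree 96 it does not even use normality, and it yields the following improvement of the degree bounds above.

\begin{introtheorem}\label{thm:B}
  Assume GRH. Then every CM-field $L$ with $h_L^- = 1$ has degree at most 82.
\end{introtheorem}

The strategy is as follows.
Let $\chi$ be the character of $L/K$.
By the class number formula, we need a lower bound for $\LL(1,\chi)$.
Under GRH this value is essentially determined by the primes of $K$ of norm below 1000.
Such a prime may decrease $\LL(1,\chi)$, but it also forces the discriminant of $K$ to be larger, and the second effect outweighs the first.
This gives Theorem~\ref{thm:ineq}, of which Theorem~\ref{thm:B} is an immediate consequence.
In degree 64 the same inequality shows that $h_L = 1$, that $L$ has at most ten roots of unity, and that its root discriminant lies between $33.2$ and $40.2$.
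We rule this out by a case distinction on the number of ramified primes.

Several ideas are taken from earlier work.
Playing the small primes against the discriminant goes back to~\cite{Odlyzko75, Hoffstein}, and Weil's formula was applied to this problem in~\cite{Bessassi, LeeKwon}.
Our first test function is Odlyzko's~\cite{Odlyzko90, Poitou}.
The second is modelled on one of Belabas--Friedman~\cite{BF}; for related conditional bounds at $s = 1$ see~\cite{LLS, GGLM}.
We bound $h_K$ through the Hilbert class field as Masley does~\cite{Masley}.
That an odd class number restricts ramification and Galois groups is a theme of~\cite{LO, PYK}, and Taussky's theorem is applied to class field towers as in Kisilevsky~\cite{Kisilevsky}.
What we add is the prime-by-prime comparison of the two test functions and the argument of Section~\ref{sec:64}.

\subsection*{Outline}
Section~\ref{sec:prelim} states the classical results we use, and Section~\ref{sec:bound} proves the inequality.
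Degrees 64 and 96 are treated in Sections~\ref{sec:64} and~\ref{sec:96}.
Section~\ref{sec:comp} lists the numerical input.

\subsection*{Notation}
GRH for Dedekind zeta functions is assumed throughout.
For a number field $M$ we write $d_M$ for the absolute value of its discriminant and $\rho(M) = d_M^{1/[M:\Q]}$ for its root discriminant.
The derived subgroup of a group $G$ is $G'$, and $\gamma$ is Euler's constant.
We write $p^*$ for a prime discriminant divisible by the prime $p$.
Thus $p^* = (-1)^{(p-1)/2}p$ for odd $p$, and $2^* \in \{-4, 8, -8\}$.

\section{Preliminaries}\label{sec:prelim}

Let $L$ be a CM-field of degree $2n$ with maximal real subfield $K$.
Let $\chi$ be the character and $\dd$ the relative discriminant of $L/K$, and put $B = d_L/d_K = d_K \norm(\dd)$.
Then
\begin{equation}\label{eq:cnf}
  h_L^- = Q w\, (2\pi)^{-n} \sqrt{B}\; \LL(1,\chi).
\end{equation}
Here $w$ is the number of roots of unity in $L$.
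The index $Q$ is $2$ if each of them has the form $u/\bar u$ with a unit $u$, and $1$ otherwise.
If $L$ is normal, complex conjugation $c$ is central in $\Gal(L/\Q)$.
For these facts see~\cite[Chapter 4]{Washington}.

For a function $f$ put
\[
  \Sigma_\chi(f) = 2\sum_{\p}\sum_{m \geq 1} \chi(\p)^m \frac{\log \norm\p}{(\norm\p)^{m/2}} f(m \log \norm\p),
  \qquad
  J_\pm(f) = \int_0^\infty \bigl(f(0) - f(x)\bigr)\frac{e^{\pm x/2}}{\sinh x}\,dx,
\]
where $\p$ runs over the primes of $K$.
Let $\Sigma(f)$ be the same sum without the factor $\chi(\p)^m$, and let $\kappa_\pm = \gamma + \log 8\pi \pm \pi/2$.

\begin{theorem}[Weil--Poitou]\label{thm:weil}
  Let $f\colon \R \to \R$ be even and continuous with Fourier transform $\widehat f \geq 0$.
  Suppose that on $[0,\infty)$ the function $f(x)e^{(1/2+\varepsilon)x}$ is integrable and of bounded variation for some $\varepsilon > 0$, and that $(f(0) - f(x))/x$ is of bounded variation.
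  Then
  \begin{align}
    \Sigma(f) &\leq f(0)(\log d_K - n\kappa_+) + nJ_+(f) + 4\int_0^\infty f(x)\cosh(x/2)\,dx, \label{eq:weilK}\\
    \Sigma_\chi(f) &\leq f(0)(\log B - n\kappa_-) + nJ_-(f). \label{eq:weilchi}
  \end{align}
  The first inequality holds for every totally real field $K$ of degree $n$.
\end{theorem}

Indeed, by the explicit formula (\cite{Poitou}; see also~\cite[Section 2]{BF}), the right side minus the left side is $\sum \widehat f(t)$.
The sum is over the non-trivial zeros $\frac12 + it$ of $\zeta_K$ and of $\LL(s,\chi) = \zeta_L/\zeta_K$ respectively.

We need two facts about $2$-groups.
The first is Burnside's basis theorem: a subgroup of the Galois group of a normal $2$-extension is the whole group as soon as it maps onto the Galois group of the maximal multiquadratic subfield.
The second is the following.

\begin{theorem}[Taussky~\cite{Taussky}]\label{thm:taussky}
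  A group $U$ of order 32 with $[U : U'] = 4$ is dihedral, semidihedral or quaternion.
  In particular, it has a cyclic subgroup $C \supset U'$ of order 16, and the square of every element outside $C$ lies in the subgroup $Z \subset C$ of order 2.
\end{theorem}

Two distinct positive prime discriminants $p^*$, $q^*$ form a \textit{residual pair} if $p$ splits in $\Q(\sqrt{q^*})$.
By quadratic reciprocity this condition is symmetric.
Table~\ref{tab:pairs} lists the residual pairs with product at most 540, together with the class numbers, for which see~\cite{Ince}.

\begin{table}[htbp]
  \caption{The residual pairs with $p^*q^* \leq 540$.}\label{tab:pairs}
  \small
  \begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}\hline
    $p^*,\,q^*$ & 8,\,17 & 5,\,29 & 5,\,41 & 13,\,17 & 5,\,61 & 8,\,41 & 13,\,29 & 5,\,89 & 5,\,101 \\ \hline
    $p^*q^*$ & 136 & 145 & 205 & 221 & 305 & 328 & 377 & 445 & 505 \\ \hline
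    $h_{\Q(\sqrt{p^*q^*})}$ & 2 & 4 & 2 & 2 & 2 & 4 & 2 & 4 & 4 \\ \hline
  \end{tabular}
\end{table}

\begin{theorem}[Gauss, R\'edei--Reichardt~\cite{RR}]\label{thm:redei}
  Suppose that the discriminant of a quadratic field is a product of $t \in \{2,3\}$ positive prime discriminants.
  Then the narrow class group has $2$-rank $t-1$.
  It has an element of order 4 if and only if one of the factors forms a residual pair with each of the others.
\end{theorem}

\begin{lemma}\label{lem:16}
  Let $M$ be a totally real normal field of degree 16 containing $\sqrt{p^*}$ and $\sqrt{q^*}$, where $p \neq q$.
  If only $p$ and $q$ ramify in $M$, both with index 2, then $p^*q^* > 540$.
\end{lemma}

\begin{proof}
  The field $M$ is unramified over $k = \Q(\sqrt{p^*q^*})$, whose $2$-class group is cyclic.
  Hence $M/k$ is cyclic and $8 \mid h_k$.
  By Theorem~\ref{thm:redei} the pair is residual, and it cannot be in Table~\ref{tab:pairs}.
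\end{proof}

\section{Bounding the relative class number}\label{sec:bound}

In this section $L$ need not be normal.

\subsection{Control over the discriminant}
Let $T = 7.5$ and $\omega = \pi/T$.
Let $F$ be the even function supported on $[-T,T]$ with
\begin{equation}\label{eq:F}
  F(x) = \Bigl(1 - \frac xT\Bigr)\cos\omega x + \frac{\sin\omega x}{\pi}
       = \frac1\pi\int_0^{\omega(T-x)} t\sin t\,dt \qquad (0 \leq x \leq T).
\end{equation}
It is non-negative and decreases on $[0,T]$.

\begin{proposition}\label{prop:odlyzko}
  Every totally real field $K$ of degree $n$ satisfies
  \[ 0 \leq \Sigma(F) \leq \log d_K - 4.225\,n + 23.03. \]
\end{proposition}

\begin{proof}
  Up to a positive factor, $F$ is the convolution square of the restriction of $\cos\omega x$ to $[-T/2,T/2]$.
  So $\widehat F \geq 0$ and~\eqref{eq:weilK} applies.
  From $F'' + \omega^2F = (2\omega/T)\sin\omega x$ on $[0,T]$ we get
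  \[
    \varphi(a) := \int_0^\infty F(x)e^{-ax}\,dx = \frac{a}{a^2+\omega^2} + \frac{2\omega^2(1+e^{-aT})}{T(a^2+\omega^2)^2}.
  \]
  The last term of~\eqref{eq:weilK} is $2\varphi(\frac12) + 2\varphi(-\frac12) < 23.03$.
  Expanding $1/\sinh x$ gives $J_+(F) = 2\sum(1/a - \varphi(a))$, summed over $a = \frac12, \frac52, \frac92, \dotsc$.
  The first three summands are less than $0.5603$, $0.0098$ and $0.0018$.
  Each of the others is less than $\omega^2/a^3$, so together they are less than $0.0015$.
  Hence $\kappa_+ - J_+(F) > 5.3721 - 1.1468 > 4.225$.
\end{proof}

\subsection{Control over the large primes}
Put $x_0 = \log 1000$, $\alpha = 0.007$ and $\beta = (\alpha + \frac{1}{2x_0})/1000$.
For $x > 0$ define
\[
  P(x) = e^{-x/2}\max\Bigl(0,\ \frac1{2x} + \alpha - \beta e^x\Bigr).
\]
This function is positive for $x < x_0$ and zero for $x \geq x_0$.

\begin{lemma}\label{lem:large}
  If $n \geq 21$, then $\log\LL(1,\chi) \geq \Sigma_\chi(P) - \alpha(\log B - 1.72\,n)$.
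\end{lemma}

\begin{proof}
  Let $R$ be the even continuous function given for $x > 0$ by
  \[
    R(x) = P(x) - \frac{e^{-x/2}}{2x} = \max\Bigl(\alpha e^{-x/2} - \beta e^{x/2},\ -\frac{e^{-x/2}}{2x}\Bigr).
  \]
  We first show that $\widehat R \geq 0$.
  The distribution $R/4 - R''$ is a measure.
  It consists of the mass $\alpha+\beta > 0.00707$ at $0$, the mass $-e^{-x_0/2}(\alpha + \frac1{2x_0} + \frac1{2x_0^2})$ at each of $\pm x_0$, and the density $\mu(|x|)$ on $|x| > x_0$, where
  \[
    0 < \mu(x) = e^{-x/2}\Bigl(\frac1{2x^2} + \frac1{x^3}\Bigr) \leq -\frac{d}{dx}\,\frac{e^{-x/2}}{x^2}.
  \]
  Its total variation away from $0$ is therefore at most
  \[ e^{-x_0/2}\bigl(2\alpha + 1/x_0 + 3/x_0^2\bigr) < 0.00701. \]
  This is less than the mass at $0$, so its Fourier transform $(\frac14 + t^2)\widehat R(t)$ is positive.

  For $\varepsilon > 0$ the function $R(x)e^{-\varepsilon|x|}$ also has a non-negative Fourier transform, and~\eqref{eq:weilchi} applies to it.
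  By the Euler product,
  \[ \Sigma_\chi(Re^{-\varepsilon x}) = \Sigma_\chi(Pe^{-\varepsilon x}) - \log\LL(1+\varepsilon,\chi). \]
  Letting $\varepsilon \to 0$ gives
  \[ \Sigma_\chi(P) - \log\LL(1,\chi) \leq (\alpha-\beta)(\log B - n\kappa_-) + nJ_-(R). \]
  Now $R(x) \geq \alpha e^{-x/2} - \beta e^{x/2}$, with equality at $0$.
  The substitution $u = e^{-x/2}$ gives $J_-(e^{-x/2}) = 3\log2 - \frac\pi2$ and $J_-(e^{x/2}) = \log2 - \frac\pi2$.
  So the right side is at most
  \[ \alpha\bigl(\log B - n(\gamma+\log\pi)\bigr) - \beta\bigl(\log B - n(\gamma+\log4\pi)\bigr). \]
  We have $\gamma+\log\pi > 1.72$ and $\gamma+\log4\pi < 3.11$.
  The second term can be dropped, because $\log B \geq \log d_K \geq 3.11\,n$ by Proposition~\ref{prop:odlyzko}.
\end{proof}

\subsection{Control over the small primes}
The two test functions are related as follows.

\begin{lemma}\label{lem:small}
  We have $\Sigma_\chi(P) \geq -\frac15\Sigma(F)$.
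\end{lemma}

\begin{proof}
  We first show that $P(x) \leq F(x)/5$ for $x \geq \log5$.
  By~\eqref{eq:F}, the function $F$ is log-concave on $[0,T)$, because $t\sin t$ is log-concave on $(0,\pi)$.
  The majorant $P_0(x) = e^{-x/2}(\frac1{2x}+\alpha)$ of $P$ is log-convex.
  So on $[\log5, 6]$ it is enough to compare them at the endpoints:
  \[
    P_0(\log5) < 0.143 < 0.162 < F(\log5)/5, \qquad P_0(6) < 0.0045 < 0.00505 < F(6)/5.
  \]
  On $[6,x_0]$ put $y = x_0 - x$.
  There $P'' = P/4 + \mu > 0$, and $P(6) < 0.003$, so $P(x) \leq 0.0034\,y$.
  By~\eqref{eq:F} the quotient $F(x)/(T-x)^3$ is increasing.
  Together with the inequality of arithmetic and geometric means this gives
  \[
    F(x)/5 \geq 0.00149\,(y+0.59)^3 \geq 0.00149\cdot\tfrac{27}4\cdot0.59^2\,y \geq 0.0035\,y \geq P(x).
  \]

  To prove the lemma it suffices to show, for each prime $\p$ of norm $N$, that
  \[ \sum_{m \geq 1} N^{-m/2}\Bigl(\tfrac15F(\log N^m) + \chi(\p)^mP(\log N^m)\Bigr) \geq 0. \]
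  By the first part, a term can be negative only if $m = 1$, $\chi(\p) = -1$ and $N \leq 4$.
  In that case we use Table~\ref{tab:values}.
  For $N = 3$ and $N = 4$ the first two terms add up to more than $0.02$.
  For $N = 2$ the first four add up to more than $0.005$.
\end{proof}

\begin{table}[htbp]
  \caption{Values of the test functions, rounded to three decimals.}\label{tab:values}
  \begin{tabular}{|c|c|c|c|c|c|c|}\hline
    $e^x$ & 2 & 3 & 4 & 8 & 9 & 16 \\ \hline
    $F(x)/5$ & 0.192 & 0.181 & 0.171 & 0.142 & 0.136 & 0.109 \\
    $P(x)$ & 0.515 & 0.267 & 0.184 & 0.087 & 0.078 & 0.047 \\ \hline
  \end{tabular}
\end{table}

\begin{theorem}\label{thm:ineq}
  Every CM-field $L$ of degree $2n \geq 42$ satisfies
  \[ \log h_L^- \geq \log(Qw) + 0.493\log\norm(\dd) + 0.293\log d_K - 0.981\,n - 4.606. \]
\end{theorem}

\begin{proof}
  The two lemmas and Proposition~\ref{prop:odlyzko} give
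  \[ \log\LL(1,\chi) \geq -\tfrac15(\log d_K - 4.225\,n + 23.03) - 0.007(\log B - 1.72\,n). \]
  Insert this into~\eqref{eq:cnf} and use $\log2\pi < 1.838$.
\end{proof}

\section{Degree 64}\label{sec:64}

Suppose that $L$ is a normal CM-field of degree 64 with $h_L^- = 1$.
We will derive a contradiction.
Put $G = \Gal(L/\Q)$ and $H = G/\langle c\rangle = \Gal(K/\Q)$, and let $K_0$ be the maximal multiquadratic subfield of $K$.
Let $S$ be the set of primes ramified in $L$, and let $e_p$ be the ramification index of $p$ in $L$.
We write $\rho = \rho(L) = \prod_{p \in S}\rho_p$, where $\rho_p$ is a rational power of $p$.

\subsection{The root discriminant}

\begin{proposition}\label{prop:window}
  We have $h_L = 1$, $w \leq 10$ and
  \begin{equation}\label{eq:lower}
    \log\rho \geq 3.505 + \Sigma(F)/32,
  \end{equation}
  so that $\rho > 33.2$. Moreover,
  \begin{equation}\label{eq:upper}
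    \rho < 40.2,\ 37.3,\ 35.7,\ 34.7,\ 33.8 \quad\text{for } w = 2,\ 4,\ 6,\ 8,\ 10 \text{ respectively.}
  \end{equation}
\end{proposition}

\begin{proof}
  Since $\rho \geq \rho(K)$, inequality~\eqref{eq:lower} follows from Proposition~\ref{prop:odlyzko}.
  Theorem~\ref{thm:ineq} gives
  \begin{equation}\label{eq:36}
    9.376\log\rho(K) + 0.493\log\norm(\dd) + \log(Qw) \leq 36,
  \end{equation}
  and so $\log\rho(K) < 3.77$.
  The Hilbert class field of $K$ is totally real and has the same root discriminant.
  By Proposition~\ref{prop:odlyzko} its degree is less than 64.
  Hence $h_L = h_K = 1$.

  We claim that $Q = 2$ or $\norm(\dd) \geq 8$.
  Suppose first that $\dd = (1)$.
  By Hilbert's Theorem~90, every root of unity has the form $u/\bar u$ with $u \in L^\times$.
  The ideal $(u)$ is invariant under $c$, so it comes from $K$, where it is principal.
  Thus $u$ can be chosen to be a unit, and $Q = 2$.

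  Suppose next that a prime $p$ divides $\norm(\dd) < 8$.
  Then $\dd$ is divisible by all primes of $K$ above $p$, and by their squares if $p = 2$.
  Hence $p \leq 7$ and $p$ is totally ramified in $L$.
  For odd $p$ this would require $64 \mid p-1$, so $p = 2$.
  No odd prime $q$ lies in $S$, for otherwise $L(\sqrt{q^*})/L$ would be unramified and $L$ would contain $\Q(\sqrt{q^*})$, in which 2 is unramified.
  So $\Q(\sqrt2)$ is the only quadratic subfield of $K$.
  Therefore $K$ is cyclic, and it is the maximal real subfield of $\Q(\zeta_{128})$.
  But then $\rho(K) = 2^{191/32} > e^{3.77}$.
  This proves the claim.

  Now $\log\rho = \log\rho(K) + \frac1{64}\log\norm(\dd)$, and $0.493 - 9.376/64 > 1/3$.
  So the claim and~\eqref{eq:36} give
  \[ 9.376\log\rho + \log(2w) \leq 36. \]
  For $w \geq 12$ this contradicts~\eqref{eq:lower}, and for $w \leq 10$ it gives~\eqref{eq:upper}.
\end{proof}

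\subsection{Control over the ramified primes}
We begin with genus theory.
For $p \in S$ let $E_p$ be the compositum of a completion of $L$ at $p$ with the maximal unramified extension $\Q_p^\nr$.
By the local Kronecker--Weber theorem, the largest abelian extension of $\Q_p$ in $E_p$ is $A_p\Q_p^\nr$ for a unique subfield $A_p$ of $\Q(\zeta_{p^\infty})$.
Put $a_p = [A_p:\Q]$.
The extension $LA_p/L$ is unramified and $h_L = 1$, so $A_p \subseteq L$.
The maximal abelian subfield of $L$ has ramification index $a_p$ at $p$, and therefore equals $\prod_{p \in S}A_p$.

For odd $p$ we have $a_p = \gcd(e_p,p-1)$ and $\rho(A_p) = p^{1-1/a_p}$.
Since $w \leq 10$, it follows that $w = 6$ if $3 \in S$, and that $w = 10$ if $a_5 = 4$.
If $2 \in S$, then $a_2 > 1$, because a $2$-group acting on a non-trivial $2$-group acts trivially on some quotient of order 2.
The field $A_2$ is $\Q(i)$ or $\Q(\zeta_8)$, with root discriminant $a_2$, or else it is cyclic with root discriminant $2^{1-1/a_2}a_2$.

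Put $\tilde p = p$ for odd $p$, and $\tilde2 = 4$.
A normal local $2$-extension with ramification index $e$ has different exponent at least $e-1$, and at least $2(e-1)$ in residue characteristic 2.
Applied to $L/A_p$, this gives
\begin{equation}\label{eq:rhop}
  \rho_p \geq \rho(A_p)\,\tilde p^{\,1/a_p - 1/e_p} \geq \tilde p^{\,1 - 1/e_p}.
\end{equation}

\begin{lemma}\label{lem:nonab}
  The group $G$ is not abelian.
  If $L$ contains an imaginary quadratic field, then $H$ is not abelian, and so $[K_0:\Q] \geq 4$.
\end{lemma}

\begin{proof}
  We have $\rho(A_2) \geq a_2$.
  If $p$ is odd and $\zeta_p \notin L$, then $p > 2a_p$ and $\rho(A_p) \geq (2a_p)^{1-1/a_p} \geq a_p$.
  As $w \leq 10$, at most one field $A_p$ is left, either $\Q(\zeta_3)$ or $\Q(\zeta_5)$, and it satisfies $\rho(A_p) > 0.83\,a_p$.
  If $G$ were abelian, we would get $\rho > 0.83\cdot64$.
  For the second assertion, note that then $G \cong H \times \langle c\rangle$.
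\end{proof}

\begin{lemma}\label{lem:split}
  Let $k \subset L$ be imaginary quadratic, and let $D$ be the discriminant of a real quadratic subfield of $L$.
  If all prime factors of $D$ split in $k$, then $k = \Q(i)$ and $D \equiv 5 \bmod 8$.
\end{lemma}

\begin{proof}
  Choose an ideal $\mathfrak a$ with $\mathcal O_k/\mathfrak a \cong \Z/D\Z$.
  It is coprime to $\bar{\mathfrak a}$.
  The Kronecker symbol of $D$ defines a quadratic character of $(\mathcal O_k/\mathfrak a)^\times$ that is trivial on $-1$.
  If $k = \Q(i)$, its value at $i$ is $(\frac2D)$.
  So if the conclusion fails, it is trivial on $\mathcal O_k^\times$ and extends to a character of the ray class group modulo $\mathfrak a$.
  The corresponding extension $M/k$ is ramified exactly at the primes dividing $\mathfrak a$.
  At these primes its character agrees on the local units with that of $k(\sqrt D)/k$.
  Hence $ML/L$ is unramified and $M \subseteq L$.
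  As $c$ is central, $c(M) = M$.
  So $M/k$ is also ramified at the primes dividing $\bar{\mathfrak a}$, a contradiction.
\end{proof}

Call $p$ \textit{undecomposed} if only one prime of $K_0$ lies above it.

\begin{lemma}\label{lem:undec}
  Let $p$ be undecomposed.
  Then its inertia field in $K$ is cyclic over $\Q$.
  If this field has degree at most 2, then $e_p \geq 16$ and $p \not\equiv \pm3 \bmod 8$.
\end{lemma}

\begin{proof}
  By Burnside's theorem the decomposition group is $H$.
  This gives the first assertion and the bound for $e_p$.
  For odd $p$ the ramification is tame, so $16 \mid p^2-1$.
\end{proof}

\begin{lemma}\label{lem:zeta8}
  The field $L$ does not contain $\zeta_8$.
\end{lemma}

\begin{proof}
  Otherwise $w = 8$, $A_2 = \Q(\zeta_8)$ and $3 \notin S$.
  Let $q \in S$ be odd.
  Lemma~\ref{lem:split} excludes $q \equiv 1 \bmod 8$ (take $k = \Q(i)$, $D = q$) and $q \equiv 7 \bmod 8$ (take $k = \Q(\sqrt{-q})$, $D = 8$).
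  So $q \equiv \pm3 \bmod 8$.
  Two odd primes $q, r \in S$ would satisfy $4\sqrt{qr} < 34.7$, so $qr = 55$ or $65$.
  These values are excluded by $k = \Q(\sqrt{-11})$, $D = 5$ and by $k = \Q(i)$, $D = 65$.
  By Lemma~\ref{lem:nonab} we conclude that $S = \{2,q\}$ and $K_0 = \Q(\sqrt2,\sqrt q)$.
  Then $q$ is undecomposed, and its inertia field lies in $A_2 \cap K = \Q(\sqrt2)$.
  This contradicts Lemma~\ref{lem:undec}.
\end{proof}

Thus every $A_p$ is cyclic and has a unique quadratic subfield $\Q(\sqrt{p^*})$.
We call $p \in S$ \textit{positive} or \textit{negative} according to the sign of $p^*$.
Negative primes have $a_p = 2$.
If $a_p \geq 4$, then either $p = 5$ and $\rho(A_p) > 3.34$, or $\rho(A_p) \geq 2^{11/4} > 6.72$.
Put
\[ \Delta = \prod_{p \in S}|p^*|. \]
Then $\Delta \leq \rho^2 < 1617$, and $\Delta = \rho^2$ if all $e_p$ equal 2.

\begin{lemma}\label{lem:pos}
  Let $p$ be positive.
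  \begin{enumerate}
    \item Every negative prime is inert in $\Q(\sqrt{p^*})$.
    \item The inertia groups of $p$ are cyclic, and $a_p = 2$ implies $e_p = 2$.
    \item If $a_p \geq 4$, then $\Delta < 512$. If in addition $3 \in S$, then $\Delta < 354$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) For negative $r$, apply Lemma~\ref{lem:split} to $k = \Q(\sqrt{r^*})$ and $D = p^*$, and use quadratic reciprocity.

  (2) For odd $p$ this is clear, since $p \equiv 1 \bmod 4$.
  Let $p = 2$ and $e_2 \geq 4$.
  Write $\Gamma = \Gal(E_2/\Q_2) = I \rtimes \widehat\Z$, where $I$ is the inertia group.
  As $\Gamma$ acts on $I$ through a $2$-group, there is a subgroup $I_1$ of index 4 in $I$ that is normal in $\Gamma$.
  If $I$ is not cyclic, we choose it so that $I/I_1$ is not cyclic.

  If $\Gamma/I_1$ is not abelian, it has a dihedral quotient of order 8.
  The biquadratic subfield of the corresponding extension lies in $A_2\Q_2^\nr$, so it is $\Q_2(\sqrt2,\sqrt5)$.
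  But a biquadratic field inside a dihedral octic extension is generated by some $\sqrt a$, $\sqrt b$ with Hilbert symbol $(a,b) = 1$, whereas $(2,5) = (2,10) = (5,10) = -1$ over $\Q_2$.
  So $\Gamma/I_1$ is abelian, and $I/I_1$ is a quotient of $\Gal(A_2/\Q)$.
  Hence $I$ is cyclic and $a_2 \geq 4$.

  (3) If $p = 5$, then $w = 10$, $3 \notin S$ and $\Delta \leq \rho^2/\sqrt5 < 512$.
  Otherwise $\rho(A_p)^2 \geq \sqrt{13}\,p^*$, so $\Delta \leq \rho^2/\sqrt{13}$, and both bounds follow from~\eqref{eq:upper}.
\end{proof}

\subsection{At least four ramified primes}
If $3 \notin S$, then $\Delta < 1617$ forces $\Delta = 4\cdot5\cdot7\cdot11 = 1540$.
So $w = 4$, but $1540 > 37.3^2$.

If $3 \in S$, then $w = 6$, $i \notin L$ and $\Delta < 35.7^2$.
So $\Delta$ is $3\cdot5\cdot7\cdot11$ or $3\cdot5\cdot7\cdot8 = 840$.
The first value contradicts Lemma~\ref{lem:pos}(1), since 11 splits in $\Q(\sqrt5)$.
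For the second, $\rho > 33.2 > \sqrt{840}$ shows that some $e_p$ is at least 4.
Then~\eqref{eq:rhop} gives $\rho \geq 3^{1/4}\sqrt{840} > 38$, contrary to~\eqref{eq:upper}.

\subsection{Three ramified primes}
Let $S = \{p,q,r\}$.

\subsubsection*{Case of three negative primes}
The maximal abelian subfield of $K$ is the biquadratic field $K_0 = \Q(\sqrt{p^*r^*},\sqrt{q^*r^*})$.
So by Lemma~\ref{lem:undec}, an undecomposed prime differs from 3 and has ramification index at least 16.

If $r^* = -4$, say, then $3 \notin S$.
As $(\frac pq) = -(\frac qp)$, one of $p$, $q$ is undecomposed.
Hence $\rho \geq 2\cdot7^{15/16}\sqrt{11} > 41$, contrary to~\eqref{eq:upper}.

If $-4$ does not occur, draw an arrow $p \to q$ when $q$ splits in $\Q(\sqrt{p^*})$, and likewise for the other pairs.
By reciprocity, any two primes are joined by exactly one arrow.
By Lemma~\ref{lem:split} with $D = q^*r^*$, at most one arrow leaves $p$, and the same holds for $q$ and $r$.
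So the arrows form a cycle.
Then each prime is inert in the quadratic subfield of $K_0$ in which it is unramified, so all three are undecomposed.
This gives $\rho \geq (4\cdot7\cdot11)^{15/16} > 41$.

\subsubsection*{Case of two negative primes}
Let $r$ be the positive prime, so that $K_0 = \Q(\sqrt{p^*q^*},\sqrt{r^*})$.
By Lemma~\ref{lem:pos}(1), both $p$ and $q$ are undecomposed.
Their inertia groups in $H$ therefore contain $H' \neq 1$, and properly so, because they ramify in $K_0$.
Hence $e_p, e_q \geq 4$.

If $a_r \geq 4$ and $r \neq 5$, then $\rho > (3\cdot4)^{3/4}\cdot6.72 > 43$.
If $a_r \geq 4$ and $r = 5$, then $3 \notin S$ and $\rho > (4\cdot7)^{3/4}\cdot3.34 > 40.6$.
If $a_r = 2$, then $K_0$ is the maximal abelian subfield of $K$, and Lemma~\ref{lem:undec} gives $\rho \geq (4\cdot7)^{15/16}\sqrt5 > 50$.
All three contradict~\eqref{eq:upper}.

\subsubsection*{Case of one negative prime}
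Let $r$ be the negative prime.
If $r^* = -4$, then $p \equiv q \equiv 5 \bmod 8$ by Lemma~\ref{lem:pos}(1), and Lemma~\ref{lem:split} fails for $k = \Q(i)$, $D = pq$.
So $r^* \neq -4$.
By Lemma~\ref{lem:split}, the prime $q$ is inert in both $\Q(\sqrt{r^*})$ and $\Q(\sqrt{r^*p^*})$.
Hence $p^*$, $q^*$ form a residual pair, and $\Delta \geq 136\,|r^*|$.
Parts (3) and (2) of Lemma~\ref{lem:pos} now give $e_p = e_q = 2$.

Since $K_0 = \Q(\sqrt{p^*},\sqrt{q^*})$, the group $H$ is generated by one inertia group of $p$ and one of $q$.
So $H$ is dihedral, and $K$ is cyclic over $k = \Q(\sqrt{p^*q^*})$.
By Lemma~\ref{lem:pos}(1), the prime $r$ splits in $k$.
The completions of $K$ at $r$ are therefore abelian over $\Q_r$, and their ramification index is at most $a_r = 2$.
So $r$ is unramified in the subfield of $K$ of degree 8 over $k$.
Lemma~\ref{lem:16} gives $\Delta > 3\cdot540 > 1617$, a contradiction.

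\subsubsection*{Case of no negative prime}
Here $\Delta \geq 5\cdot8\cdot13 > 512$, so $e_p = e_q = e_r = 2$ by Lemma~\ref{lem:pos}.
Thus $L/\Q(\sqrt\Delta)$ is unramified at all finite primes.
Let $U$ be its Galois group.
Any two of $p^*$, $q^*$, $r^*$ have product less than $1617/5 < 324$.
By Table~\ref{tab:pairs}, two residual pairs among them would give $\Delta \geq 8\cdot13\cdot17 > 1617$.
So by Theorem~\ref{thm:redei} we have $[U:U'] = 4$, and the fixed field of $U'$ is $K_0$.
In particular $c \in U'$, so $Z = \langle c\rangle$ in the notation of Theorem~\ref{thm:taussky}.

Let $\tau_p$, $\tau_q$, $\tau_r$ generate inertia groups of the three primes.
They generate $G$, and their pairwise products represent the three non-trivial classes of $U/U'$.
Only one of these classes lies in $C$, say that of $\tau_p\tau_q$.
Then $(\tau_p\tau_r)^2$ and $(\tau_q\tau_r)^2$ lie in $\langle c\rangle$, so $\tau_r$ is central in $H$.
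Its fixed field in $K$ is normal of degree 16 and unramified at $r$.
Since $p^*q^* < 324$, this contradicts Lemma~\ref{lem:16}.

\subsection{At most two ramified primes}
By Lemma~\ref{lem:nonab}, $S$ consists of two positive primes $p$ and $q$.
So $K_0 = \Q(\sqrt{p^*},\sqrt{q^*})$ is also the maximal multiquadratic subfield of $L$, and $G$ is generated by one inertia group of $p$ and one of $q$.
If the pair $p^*$, $q^*$ is not residual, then both primes have decomposition group $G$, so both inertia groups are normal with cyclic quotient.

\subsubsection*{Case $a_p = a_q = 2$}
Then $e_p = e_q = 2$, so $G$ is dihedral with center $\langle c\rangle$.
We may assume $p < q$, so that $p \leq 37$.
A decomposition group of $p$ centralizes a reflection $\tau$, and so lies in $\langle\tau,c\rangle$.
Hence $K$ has 16 primes of norm $p$, and
\[ \frac{\Sigma(F)}{32} \geq \frac{\log p}{\sqrt p}\,F(\log p) > 0.2. \]
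Indeed, the two factors exceed $0.49$ and $0.96$ for $p = 2$, and they exceed $0.59$ and $0.347$ for $5 \leq p \leq 37$.
Now~\eqref{eq:lower} gives $\rho > e^{3.705} > 40.6$, contrary to~\eqref{eq:upper}.

\subsubsection*{Case $a_p, a_q \geq 4$}
Since $6.72^2 > 40.2$, we may assume $q = 5$.
Then $w = 10$ and $\rho(A_p) < 33.8/3.34$, so $a_p = 4$ and $p \in \{2,13,17\}$.
The pair is not residual, so both inertia groups contain $G'$, which has order 4.
Thus $e_p = e_5 = 16$, and~\eqref{eq:rhop} gives
\[ \rho > 5^{15/16}\cdot6.72\cdot4^{3/16} > 39, \]
contrary to~\eqref{eq:upper}.

\subsubsection*{Case $a_p \geq 4$, $a_q = 2$}
By Lemma~\ref{lem:pos} we have $e_q = 2$ and $\Delta < 512$.
A group with a normal subgroup of order 2 and cyclic quotient is abelian.
So the pair is residual, and it occurs in Table~\ref{tab:pairs}.
The maximal abelian subfield of $K$ is $(A_p \cap K)A_q$.

Suppose first that $A_p \cap K$ is quadratic.
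Then $a_p = 4$, and Theorem~\ref{thm:taussky} applies to $H$.
Let $I \subseteq H$ be an inertia group of $\ell \in \{p,q\}$.
It is cyclic and not contained in $H'$.
If $I \subseteq C$, then $I = C$.
Its fixed field is the quadratic subfield of $K_0$ in which $\ell$ is unramified, and $\ell$ splits there.
The completions of $K$ at $\ell$ are then cyclic and totally ramified of degree 16, contrary to $a_\ell \leq 4$.
So $I$ is generated by an element outside $C$, and its image in $H/Z$ has order 2.
The fixed field of $Z$ now contradicts Lemma~\ref{lem:16}.

Suppose finally that $A_p \cap K$ has degree at least 4.
Then $p = 2$ or $p \equiv 1 \bmod 8$, so $p \in \{2,17,41,89\}$ by Table~\ref{tab:pairs}.
The bound $\rho(A_p)\sqrt{q^*} < 40.2$ leaves only $(p,q) = (2,17), (41,5)$ with $a_p = 4$, and $(p,q) = (17,2), (17,13)$ with $a_p \leq 8$.
In each case $A_p$ is real, so $c \in G'$.
Moreover $|G'| \geq 4$ and $\Delta \in \{136,205,221\}$.
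The field $\Q(\sqrt\Delta)$ has class number 2, and by Theorem~\ref{thm:redei} it has narrow class number 4.
So its narrow Hilbert class field $M$ is an imaginary normal field of degree 8, and $M \subset L$ because $h_L = 1$.
The normal subgroup $N = G' \cap \Gal(L/M)$ has index at most 2 in $G'$ and does not contain $c$.
Hence $G' = \langle c\rangle \times N$ with $N \neq 1$, and
\[ G'/[G',G] \cong \langle c\rangle \times N/[N,G] \]
is not cyclic.
But $G$ has two generators, and their commutator generates $G'/[G',G]$.

\medskip
Every case has led to a contradiction, so we have shown the following.

\begin{theorem}\label{thm:64}
  Under GRH, every normal CM-field $L$ of degree 64 satisfies $h_L^- > 1$.
\end{theorem}

\section{Degree 96}\label{sec:96}

Let $L$ be any CM-field of degree $2n \geq 42$.
Since $Qw \geq 2$, Theorem~\ref{thm:ineq} and Proposition~\ref{prop:odlyzko} give
\[
  \log h_L^- \geq \log2 + 0.293\,(4.225\,n - 23.03) - 0.981\,n - 4.606 > 0.2569\,n - 10.67.
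\]
The right side is positive for $n \geq 42$, which proves Theorem~\ref{thm:B}.
For $n = 48$ it exceeds $\log5$.

\begin{theorem}\label{thm:96}
  Under GRH, every CM-field $L$ of degree 96 satisfies $h_L^- \geq 6$.
\end{theorem}

Theorems~\ref{thm:64} and~\ref{thm:96} together prove Theorem~\ref{thm:A}.

\section{A note on the computations}\label{sec:comp}

Every numerical inequality above is checked by evaluating an elementary function at a stated point.
The only tabulated input consists of the nine quadratic class numbers in Table~\ref{tab:pairs}, which can be recomputed by hand from cycles of reduced forms.
We have not reproved the lists of fields with relative class number one given in~\cite{HS}.
For the remaining degrees up to 82, these still rest on the computations there and on the earlier literature.

\begin{thebibliography}{99}

\bibitem{BF} K.~Belabas and E.~Friedman, \emph{Computing the residue of the Dedekind zeta function}, Math. Comp. \textbf{84} (2015), 357--369.

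\bibitem{Bessassi} S.~Bessassi, \emph{Bounds for the degrees of CM-fields of class number one}, Acta Arith. \textbf{106} (2003), 213--245.

\bibitem{GGLM} S.~R. Garcia, L.~Greni\'e, E.~S. Lee and G.~Molteni, \emph{Bounds for the residue of Dedekind zeta functions under GRH and applications}, arXiv:2610.14257 (2026).

\bibitem{Hoffstein} J.~Hoffstein, \emph{Some analytic bounds for zeta functions and class numbers}, Invent. Math. \textbf{55} (1979), 37--47.

\bibitem{HS} T.~Hofmann and C.~Sircana, \emph{Normal CM-fields with class number one}, arXiv:2011.12089 (2020).

\bibitem{Ince} E.~L. Ince, \emph{Cycles of reduced ideals in quadratic fields}, Mathematical Tables, vol.~IV, British Association for the Advancement of Science, London, 1934.

\bibitem{Kisilevsky} H.~Kisilevsky, \emph{Number fields with class number congruent to 4 mod 8 and Hilbert's Theorem 94}, J. Number Theory \textbf{8} (1976), 271--279.

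\bibitem{LLS} Y.~Lamzouri, X.~Li and K.~Soundararajan, \emph{Conditional bounds for the least quadratic non-residue and related problems}, Math. Comp. \textbf{84} (2015), 2391--2412.

\bibitem{LeeKwon} G.-N. Lee and S.-H. Kwon, \emph{CM-fields with relative class number one}, Math. Comp. \textbf{75} (2006), 997--1013.

\bibitem{LO} S.~Louboutin and R.~Okazaki, \emph{The class number one problem for some non-abelian normal CM-fields of 2-power degrees}, Proc. London Math. Soc. (3) \textbf{76} (1998), 523--548.

\bibitem{Masley} J.~M. Masley, \emph{Class numbers of real cyclic number fields with small conductor}, Compositio Math. \textbf{37} (1978), 297--319.

\bibitem{Odlyzko75} A.~M. Odlyzko, \emph{Some analytic estimates of class numbers and discriminants}, Invent. Math. \textbf{29} (1975), 275--286.

\bibitem{Odlyzko90} A.~M. Odlyzko, \emph{Bounds for discriminants and related estimates for class numbers, regulators and zeros of zeta functions: a survey of recent results}, J. Th\'eor. Nombres Bordeaux \textbf{2} (1990), 119--141.

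\bibitem{Okazaki} R.~Okazaki, \emph{Inclusion of CM-fields and divisibility of relative class numbers}, Acta Arith. \textbf{92} (2000), 319--338.

\bibitem{PYK} S.-M. Park, H.-S. Yang and S.-H. Kwon, \emph{The class number one problem for the normal CM-fields of degree 32}, Trans. Amer. Math. Soc. \textbf{359} (2007), 5057--5089.

\bibitem{Poitou} G.~Poitou, \emph{Sur les petits discriminants}, S\'eminaire Delange--Pisot--Poitou \textbf{18} (1976/77), Exp.~6.

\bibitem{RR} L.~R\'edei and H.~Reichardt, \emph{Die Anzahl der durch 4 teilbaren Invarianten der Klassengruppe eines beliebigen quadratischen Zahlk\"orpers}, J. Reine Angew. Math. \textbf{170} (1934), 69--74.

\bibitem{Stark} H.~M. Stark, \emph{Some effective cases of the Brauer--Siegel theorem}, Invent. Math. \textbf{23} (1974), 135--152.

\bibitem{Taussky} O.~Taussky, \emph{A remark on the class field tower}, J. London Math. Soc. \textbf{12} (1937), 82--85.

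\bibitem{Washington} L.~C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Graduate Texts in Mathematics, vol.~83, Springer, New York, 1997.

\bibitem{Yamamura} K.~Yamamura, \emph{The determination of the imaginary abelian number fields with class number one}, Math. Comp. \textbf{62} (1994), 899--921.

\end{thebibliography}

\end{document}
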